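\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\AAA}{\mathcal A}

\title{On the Impossibility of Weak Energy Condition Violation in Ghost-Free First-Order Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Most global results of general relativity rest on energy conditions, and it is natural to ask whether nonlinear matter can evade them without developing pathologies. Huang recently argued that one parity-violating correction to Maxwell theory cannot do so in practice. For a single abelian gauge field in four dimensions, Russo and Townsend have proved that causality implies the dominant energy condition (DEC) and, assuming parity, the strong energy condition (SEC). We treat every Lorentz-invariant Lagrangian built from scalars, their gradients, and abelian, non-abelian or higher-form field strengths, with any number of fields and in any dimension. We derive an exact sum rule that expresses the energy density as the potential plus a positively weighted integral of the kinetic matrix over weaker fields. Convexity in the electric fields and a non-negative potential are then enough to imply the DEC. The result has a local form suited to effective field theory: an energy density below the potential always requires a ghost on a background that is no stronger. For one or two abelian gauge fields in four dimensions, with a Hamiltonian defined for all field values, we show that stability also implies the SEC, without assuming parity. For any number of such fields and an even Lagrangian, the comoving Hubble rate of a flat universe can grow by at most a factor $\sqrt2$. Finally, we correct the stress--energy tensor of the parity-violating model and locate its ghost and negative-energy thresholds.
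\end{abstract}

\section{Introduction}

Matter enters general relativity through the source in Einstein's equations,
\begin{equation}
G_{\mu\nu}=8\pi G\,T_{\mu\nu},
\end{equation}
so restrictions on geometry begin with inequalities for $T_{\mu\nu}$ \cite{HE}. The dominant energy condition (DEC) is
\begin{equation}
T(w,u)\equiv T_{\mu\nu}w^\mu u^\nu\ge0
\qquad\text{for all future-directed causal }u,w.
\label{eq:dec}
\end{equation}
The case $w=u$ is the weak energy condition (WEC), and the case in which $w=u$ is null is the null energy condition (NEC). In four dimensions the strong energy condition (SEC) requires $T_{\mu\nu}-\frac12T^\alpha{}_\alpha g_{\mu\nu}$ to be non-negative on timelike vectors. These conditions are usually postulated, or checked one model at a time.

Huang \cite{Huang} asked whether the WEC can be violated by adding the parity-odd operator $(F_{\mu\nu}F^{\mu\nu})(F_{\rho\sigma}\tilde F^{\rho\sigma})$ to Maxwell theory. That work concludes that the necessary fields are out of reach, and suggests without proof that they would bring ghosts. It leaves open whether other operators, or more fields, could do better.

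The closest general result is due to Russo and Townsend \cite{RT}, with further developments in \cite{RTchiral,RTbh}. They consider one abelian gauge field in four dimensions. Using the causality conditions of \cite{SPL} and their relation to convexity \cite{BLST}, they prove the DEC and, for parity-preserving theories, the SEC. Their proof uses two special facts: there are only two field invariants, and $T_{\mu\nu}$ is a combination of the Maxwell tensor and the metric. Both facts fail once a second field is present.

For many fields the known results are weaker or more specialised. Dubovsky, Gr\'egoire, Nicolis and Rattazzi \cite{DGNR} relate the NEC to stability and subluminality for scalars, solids and fluids, and related arguments for gauge fields appear in \cite{BHM}. The NEC, however, does not fix the sign of the energy density. Adams et al.\ \cite{Adams} observe that subluminality leads to the DEC in a class of systems. Wong \cite{Wong} proves the DEC for a family of Skyrme-like Lagrangians. Wall \cite{Wall} derives it in two dimensions, for an improved stress tensor, from positivity of the total energy.

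In this paper we show that the DEC is a general consequence of Lorentz invariance and the absence of ghosts. The argument never lists the invariants, and so it applies to any collection of fields. It has four steps.

First, we connect an arbitrary field to the vacuum along an explicit path and write the stress--energy tensor as an integral of the kinetic matrix along it (Theorem~\ref{th:sum}). Boost invariance is what brings the magnetic energy into this form.

Second, we deduce the DEC for ghost-free theories (Theorem~\ref{th:dec}), together with a quantitative version that uses only fields below a cutoff (Theorem~\ref{th:local}).

Third, we consider $N$ abelian gauge fields in four dimensions. We prove the SEC for stable theories with $N\le2$, with or without parity (Theorem~\ref{th:sec}), and bound its failure in cosmology for every $N$ (Theorem~\ref{th:cosmo}).

Finally, we return to the model of \cite{Huang}.

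Section~\ref{sec:setup} describes the class of theories and section~\ref{sec:sum} derives the sum rule. Sections~\ref{sec:energy} and \ref{sec:stability} treat the dominant and strong energy conditions. Section~\ref{sec:model} discusses the parity-violating model, and section~\ref{sec:conclusions} concludes. One technical step is placed in appendix~\ref{app:rest}. The signature is $(-,+,\dots,+)$, the spacetime dimension is $d\ge2$, and the analysis is classical.

\section{Effective field theory set-up}
\label{sec:setup}

\subsection{Action and field variables}

We study actions of the form
\begin{equation}
S=\int d^dx\sqrt{-g}\left[\frac{R}{16\pi G}+\LL(\phi,F)\right].
\label{eq:action}
\end{equation}
Here $\phi$ is a set of scalars, and $F=(F^1,\dots,F^N)$ is a set of real differential forms of degrees $q_I\ge1$, built from the matter fields without using the metric. They may be gauge-covariant gradients of scalars, components of abelian or non-abelian field strengths, or field strengths of higher degree. The Lagrangian is a function of the components of $F$ in an orthonormal frame, invariant under the proper orthochronous Lorentz group. Neither parity nor time reversal is assumed.

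Our arguments are algebraic and concern one spacetime point. We therefore hold $\phi$ fixed, write $\LL(F)$, and define the potential
\begin{equation}
V\equiv-\LL(0).
\end{equation}
The derivative of $\LL$ at $F$ in the direction $\delta F$ is denoted by $\LL'_F[\delta F]$. Exterior products with a covector and interior products with a vector act on each $F^I$ separately.

Let $u=e_0,e_1,\dots,e_{d-1}$ be the orthonormal frame of an observer. Let $\theta^0,\theta^j$ be the dual frame, and let $i_0,i_j$ be the interior products with $e_0,e_j$. The observer splits the field as
\begin{equation}
F=\theta^0\wedge E+B,\qquad E=i_0F,\qquad i_0B=0.
\end{equation}
The electric part $E$ contains the time derivatives of the potentials. We call a field \emph{magnetic} if $E=0$. We write $|F|^2=|E|^2+|B|^2$ for the sum of the squares of the independent frame components.

\subsection{Kinetic matrix and domain of validity}

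A short-wavelength perturbation with wave covector $\xi$ and polarisation $\alpha$ changes the field by a multiple of $\xi\wedge\alpha$. Its propagation is governed by the quadratic form
\begin{equation}
Q_F(\xi;\alpha)=\frac{d^2}{ds^2}\LL(F+s\,\xi\wedge\alpha)\Big|_{s=0}.
\end{equation}
For timelike $\xi$ we remove the gauge freedom by imposing $i_0\alpha=0$. The kinetic matrix is
\begin{equation}
K_F(\alpha)\equiv Q_F(\theta^0;\alpha),\qquad\text{that is,}\qquad K=\frac{\partial^2\LL}{\partial E\,\partial E}.
\end{equation}

A negative eigenvalue of $K_F$ is a ghost. A timelike $\xi$ for which $Q_F(\xi;\cdot)$ is degenerate is a mode with superluminal phase velocity. The future timelike cone is connected. Hence, if $K_F>0$ and there is no such mode, $Q_F(\xi;\cdot)$ is positive for every timelike $\xi$.

Our global hypothesis is the absence of ghosts on all allowed backgrounds.
\begin{quote}
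\textbf{(G)} $\LL$ is continuous on an open Lorentz-invariant set $\DD$ containing $F=0$. For each fixed $B$, the allowed values of $E$ form a convex set, and $\LL$ is convex on this set.
\end{quote}
The set $\DD$ need not be the whole field space, so theories with a maximal electric field are included. The hypothesis holds whenever $\LL$ is the Legendre transform of a smooth Hamiltonian that is defined for all values of the fields and momenta and is strictly convex in the momenta. It does not require the propagation speeds to be real.

By Lorentz invariance, (G) holds in all frames if it holds in one. Any timelike $\xi$ is proportional to $\theta^0$ in some frame. Therefore, if two points of $\DD$ differ by $\xi\wedge\alpha$ with $\xi$ timelike, the segment between them lies in $\DD$ and $\LL$ is convex on it.

\section{Stress--energy tensor and a sum rule}
\label{sec:sum}

\subsection{Gravitational source}

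The tensor that sources gravity is defined by $\delta(\sqrt{-g}\,\LL)=\frac12\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}$ at fixed $F$. Take two vectors $v,w$ and set $\xi=-g(w,\cdot)$. Pull back both $F$ and $g$ by the linear map $x\mapsto x+\epsilon\,\xi(x)v$ of the tangent space. To first order,
\begin{equation}
\delta F=\epsilon\,\xi\wedge i_vF,\qquad
\delta g_{\mu\nu}=\epsilon(\xi_\mu v_\nu+v_\mu\xi_\nu),\qquad
\delta\sqrt{-g}=\epsilon\,\xi(v)\sqrt{-g}.
\end{equation}
The scalar $\LL$ is unchanged, so $\xi(v)\LL=\LL'_F[\xi\wedge i_vF]+T^{\mu\nu}\xi_\mu v_\nu$. Hence
\begin{equation}
T(w,v)=\LL'_F[\xi\wedge i_vF]-\xi(v)\,\LL(F).
\label{eq:T}
\end{equation}
For $v=w=u$ this gives the energy density $\rho=E\cdot\partial\LL/\partial E-\LL$.

\subsection{Removing the electric part}

Let $w$ be future-directed and timelike, normalised by $g(w,u)=-1$. Then $\xi=\theta^0+\nu$, where $\nu$ is a spatial covector with $|\nu|<1$. Define
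\begin{equation}
M=F-\xi\wedge E=B-\nu\wedge E,\qquad F_s=M+s\,\xi\wedge E\quad(0\le s\le1).
\label{eq:path1}
\end{equation}
The field $M$ is magnetic, and $F_1=F$. With $f(s)=\LL(F_s)$, equation \eqref{eq:T} becomes
\begin{equation}
T(w,u)=f'(1)-f(1).
\label{eq:Tf}
\end{equation}
Since $(sf'-f)'=sf''$, we obtain
\begin{equation}
T(w,u)=-\LL(M)+\int_0^1 s\,Q_{F_s}(\xi;E)\,ds.
\label{eq:electric}
\end{equation}

\subsection{Removing the magnetic part}

The remaining term $-\LL(M)$ is the energy of a static field, which at first sight is unrelated to the kinetic matrix. The relation comes from invariance under a boost along $e_j$, which states that
\begin{equation}
\LL'_F\big[\theta^0\wedge i_jF+\theta^j\wedge i_0F\big]=0
\label{eq:boost}
\end{equation}
for every $F$. Differentiate this identity at $F=M$ in the direction $\theta^0\wedge\alpha$, with $\alpha=i_jM$. We have $i_0M=0$ and $i_0\alpha=0$, and therefore
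\[
\theta^0\wedge i_j(\theta^0\wedge\alpha)=0,\qquad i_0(\theta^0\wedge\alpha)=\alpha.
\]
The result is
\begin{equation}
K_M(i_jM)=-\LL'_M[\theta^j\wedge i_jM]\qquad\text{(no sum over }j).
\label{eq:ward}
\end{equation}
By \eqref{eq:T}, the right-hand side is $\rho+T_{jj}$. Thus \eqref{eq:ward} extends to arbitrary forms the familiar fact that the inertia of a relativistic medium is its energy density plus its pressure; compare \cite{DGNR}.

Now dilute the magnetic field as a uniform expansion of space would,
\begin{equation}
M_s=\big(s^{q_1}M^1,\dots,s^{q_N}M^N\big).
\label{eq:path2}
\end{equation}
For a magnetic $q$-form the operator $\sum_j\theta^j\wedge i_j$ is multiplication by $q$. Therefore $s\,dM_s/ds=\sum_j\theta^j\wedge i_jM_s$, and \eqref{eq:ward} gives
\begin{equation}
-s\frac{d}{ds}\LL(M_s)=\sum_{j=1}^{d-1}K_{M_s}(i_jM_s).
\end{equation}
The right-hand side is $O(s^2)$, so we may divide by $s$ and integrate from $0$ to $1$. Combining the result with \eqref{eq:electric} proves the following identity, in which no positivity has been assumed.

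\begin{theorem}\label{th:sum}
Let $\LL$ be Lorentz invariant and of class $C^2$ near the paths \eqref{eq:path1} and \eqref{eq:path2}, $0\le s\le1$. Then
\begin{equation}
T(w,u)=V+\int_0^1 s\,Q_{F_s}(\xi;E)\,ds+\sum_{j=1}^{d-1}\int_0^1K_{M_s}(i_jM_s)\,\frac{ds}{s}.
\label{eq:sumrule}
\end{equation}
\end{theorem}

As a check, take free fields and $w=u$, so that $K(\alpha)=|\alpha|^2$ and $M=B$. Using $\sum_j|i_jB^I|^2=q_I|B^I|^2$, the two integrals give $\frac12|E|^2$ and $\frac12|B|^2$.

\section{Energy conditions}
\label{sec:energy}

\subsection{Dominant energy condition}

Both integrands in \eqref{eq:sumrule} are non-negative in a ghost-free theory. We must still show that the paths stay inside $\DD$. A finite version of the boost argument does this, and it also removes the need for second derivatives.

Let $M\in\DD$ be magnetic and fix $j$. Write $M=M'+\theta^j\wedge\alpha$, where $M'$ and $\alpha$ contain neither $\theta^0$ nor $\theta^j$. Boosts along $e_j$ with rapidities $\pm\chi$ take $M$ to
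\begin{equation}
M_\pm=M'+\big(\cosh\chi\,\theta^j\pm\sinh\chi\,\theta^0\big)\wedge\alpha.
\end{equation}
These two fields lie in $\DD$, satisfy $\LL(M_\pm)=\LL(M)$, and have the same magnetic part. By (G), their midpoint also lies in $\DD$ and satisfies
\begin{equation}
\LL\big(M'+\cosh\chi\,\theta^j\wedge\alpha\big)\le\LL(M).
\label{eq:midpoint}
\end{equation}
The midpoint is again magnetic, so the step can be repeated for $j=1,\dots,d-1$ with the same $\lambda=\cosh\chi$. Each component of a $q$-form is then multiplied by $\lambda^q$. We conclude that
\begin{equation}
M_\lambda\in\DD\quad\text{and}\quad\LL(M_\lambda)\le\LL(M)\qquad\text{for all }\lambda\ge1.
\label{eq:monotone}
\end{equation}

Next let $M$ be any magnetic field. Since $\DD$ is a neighbourhood of $0$, it contains $M_s$ for all small $s>0$. Applying \eqref{eq:monotone} to $M_s$ with $\lambda=1/s$ gives $M\in\DD$ and $\LL(M)\le\LL(M_s)$. Letting $s\to0$, we find
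\begin{equation}
-\LL(M)\ge V\qquad\text{for every magnetic }M.
\label{eq:magnetic}
\end{equation}

Finally, let $F\in\DD$ be a point where $\LL$ is differentiable. Both endpoints of the segment \eqref{eq:path1} are now known to lie in $\DD$, and they differ by $\xi\wedge E$ with $\xi$ timelike. So $f$ is defined and convex on $[0,1]$. As in \cite{RT}, we use the fact that a convex function lies above its tangent. Together with \eqref{eq:Tf} and \eqref{eq:magnetic}, this gives
\begin{equation}
T(w,u)=f'(1)-f(1)\ge-f(0)=-\LL(M)\ge V.
\label{eq:chain}
\end{equation}
The observer $u$ was arbitrary, and null vectors are reached by continuity.

Suppose that the convexity in $E$ is strict, and take $w=u$. If $E\ne0$, the first inequality in \eqref{eq:chain} is strict. If $E=0$ and $B\ne0$, then \eqref{eq:midpoint} is strict for some $j$ when applied to $M_{1/2}$ with $\cosh\chi=2$. In that case $\LL(M)<\LL(M_{1/2})\le-V$. We have proved our main result.

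\begin{theorem}\label{th:dec}
Let $\LL$ be a Lorentz-invariant function of any number of forms, of any degrees, in any dimension, and suppose that it satisfies \emph{(G)}. Then $T_{\mu\nu}+Vg_{\mu\nu}$ obeys the dominant energy condition wherever $\LL$ is differentiable. In particular, $T_{\mu\nu}$ obeys it if $V\ge0$. If $\LL$ is strictly convex in $E$, every observer measures $\rho>V$ unless $F=0$.
\end{theorem}

The conclusion is the strongest possible for this class of theories. Bergqvist and Senovilla \cite{BS} showed that every symmetric tensor obeying \eqref{eq:dec} is a finite sum of superenergy tensors of simple forms. These are the stress--energy tensors of free forms, whose Lagrangians satisfy (G). Hence the pointwise values of $T_{\mu\nu}$ that occur in ghost-free theories with $V\ge0$ are exactly those allowed by the DEC.

\subsection{Prospects for negative energy below the cutoff}

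An effective theory is trusted only for bounded fields, and it need not satisfy (G) globally. The sum rule still applies, because its paths have bounded length.

For $w=u$ the paths consist of the fields $(sE,B)$ and $(0,B_s)$. The check following Theorem~\ref{th:sum} shows that the total weight multiplying $K$ is $\frac12|F|^2$. For general $w$ we use $|\nu\wedge E|\le|E|$ to obtain
\begin{equation}
|F_s|^2\le s^2|E|^2+\big(|B|+(1-s)|E|\big)^2\le\big(|B|+|E|\big)^2\le2|F|^2.
\end{equation}
The same bound holds for $M_s$, since $|M_s|\le|M|=|F_0|$. This gives the following local statement.

\begin{theorem}\label{th:local}
Let $\LL$ be Lorentz invariant and of class $C^2$ near the backgrounds named below.
\begin{itemize}
\item[(a)] If the eigenvalues of $K$ lie in $[\kappa_-,\kappa_+]$ on all backgrounds with $|E'|\le|E|$ and $|B'|\le|B|$, then
\begin{equation}
\tfrac12\kappa_-|F|^2\le\rho-V\le\tfrac12\kappa_+|F|^2.
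\label{eq:twosided}
\end{equation}
\item[(b)] If $K>0$ and there is no superluminal mode on all backgrounds with $|F'|\le\sqrt2\,|F|$, then $T(w,u)\ge V$ for all future-directed causal $w$ with $g(w,u)=-1$.
\end{itemize}
\end{theorem}

Both bounds in \eqref{eq:twosided} are attained by free fields. Part (a) shows that $\rho<V$ forces a ghost, in the same frame, on a background no stronger than $F$. If the vacuum has $K>0$, an eigenvalue of $K$ must then pass through zero along the path. At that background the surfaces of constant time are characteristic, and the evolution equations degenerate. This conclusion does not depend on the choice of operators, the size of the couplings, or any experimental bound.

\section{Stability and the strong energy condition}
\label{sec:stability}

The SEC does not follow from (G), since a positive potential already violates it. In this section we take $d=4$, $N$ abelian gauge fields, no scalars, and $V=0$. We assume (G), with $\LL$ of class $C^2$ and $K>0$. We also assume that the theory is \emph{complete}: for each $\vec B$, the displacements $\vec D^I=\partial\LL/\partial\vec E^I$ take all values.

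\subsection{Constitutive relations and linearised equations}

Under these assumptions the energy density is a $C^2$ function $\HH(X)$ of $X=(\vec D^I,\vec B^I)\in\mathbb R^{6N}$. Its gradient is $Y=(\vec E^I,\vec H^I)$, where $\vec H^I=-\partial\LL/\partial\vec B^I$. Rotation invariance gives $\vec D^I=0$ at $F=0$, so $\HH(0)=0$.

With sums over $I$ understood, equation \eqref{eq:T} gives the momentum density and the stresses,
\begin{equation}
\vec\Pi=\vec D\times\vec B=\vec E\times\vec H,\qquad
T_{ij}=(X\cdot Y-\HH)\,\delta_{ij}-E_iD_j-H_iB_j.
\label{eq:stress}
\end{equation}
The equality of the two expressions for $\vec\Pi$ is \eqref{eq:boost}. Writing $p_j$ for the principal pressures, we have
\begin{equation}
\rho+p_1+p_2+p_3=2\,(X\cdot Y-\HH).
\label{eq:active}
\end{equation}

Consider plane waves travelling along a unit vector $\vec n$. The Gauss laws confine the perturbation $x=(\vec d^{\,I},\vec b^I)$ to the space $W_n$ in which all $2N$ vectors are orthogonal to $\vec n$. Let $\AAA_X$ be the Hessian of $\HH$ restricted to $W_n$, and define
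\begin{equation}
Jx=(\vec b\times\vec n,\ \vec n\times\vec d\,),\qquad x\cdot Jx=2\,\vec n\cdot(\vec d\times\vec b).
\end{equation}
The map $J$ is symmetric and $J^2=1$. For a wave of speed $c$, the equations $\partial_t\vec D=\nabla\times\vec H$ and $\partial_t\vec B=-\nabla\times\vec E$ linearise to $\AAA_Xx=c\,Jx$. The energy and momentum carried by the perturbation are $\frac12x\cdot\AAA_Xx$ and $\frac12x\cdot Jx$.

We call $X$ \emph{stable} if every plane perturbation without momentum has positive energy:
\begin{equation}
x\cdot\AAA_Xx>0\qquad\text{for all }\vec n\text{ and all }x\in W_n\setminus\{0\}\text{ with }x\cdot Jx=0.
\label{eq:stable}
\end{equation}
By Finsler's lemma, this means that for each $\vec n$ there is a number $v$ with $\AAA_X-vJ>0$. Equivalently, all the speeds are real and $v$ separates the right-moving modes from the left-moving ones. This is the stability criterion of \cite{DGNR}. Here it plays the role that the strong-field causality condition plays in \cite{RT}.

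\subsection{One or two gauge fields}

Let $N\le2$ and consider a background at rest, $\vec\Pi=0$. The key observation is that the vectors $\vec D^I,\vec B^I$ then lie in one plane. For $N=1$ this is clear. For $N=2$ we have
\begin{equation}
\vec D^1\times\vec B^1=-\vec D^2\times\vec B^2.
\end{equation}
If this vector is non-zero, all four fields are orthogonal to it. If it vanishes, each pair lies along a line, and two lines lie in a plane.

Let $\vec n$ be normal to that plane. Then $X\in W_n$ and $X\cdot JX=0$, so the background is itself an admissible perturbation in \eqref{eq:stable}. Define $r(s)=sX\cdot\nabla\HH(sX)-\HH(sX)$. If $X\neq0$ and the backgrounds $sX$ are stable for $0<s\le1$, then
\begin{equation}
r(0)=0,\qquad r'(s)=s\,X\cdot\AAA_{sX}X>0.
\end{equation}
By \eqref{eq:active}, it follows that
\begin{equation}
\rho+p_1+p_2+p_3=2r(1)>0.
\label{eq:restsec}
\end{equation}

Now take an observer $u'$ with Lorentz factor $\gamma$ and velocity components $v_j$ along the principal axes. Then
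\begin{equation}
T(u',u')+\tfrac12T^\alpha{}_\alpha
=\gamma^2\Big[(1-|\vec v|^2)\,r(1)+\sum_jv_j^2(\rho+p_j)\Big].
\end{equation}
This is non-negative, because Theorem~\ref{th:dec} gives $\rho+p_j\ge0$. The SEC therefore holds for all observers.

We also obtain a bound on the trace. Since $\vec D^I$ and $\vec B^I$ have no component along $\vec n$, equation \eqref{eq:stress} gives $T_{nn}=r(1)$. Hence $T^\alpha{}_\alpha=2(T_{nn}-\rho)$, which is non-positive by the DEC.

Appendix~\ref{app:rest} shows that, if all backgrounds are stable, the fields that possess a rest frame are dense in $\DD$. Both inequalities extend to all of $\DD$ by continuity.

\begin{theorem}\label{th:sec}
Consider one or two abelian gauge fields in four dimensions. Let the theory be complete, with $\LL\in C^2$, $K>0$, $\LL(0)=0$ and \emph{(G)}. If all backgrounds are stable, then every field obeys the DEC, the SEC and $T^\alpha{}_\alpha\le0$. Parity invariance is not required. For a background $X$ at rest, stability is needed only on the segment from $0$ to $X$.
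\end{theorem}

The rest-frame argument also works for arbitrary $N$ whenever the vectors $\vec D^I,\vec B^I$ are coplanar. This includes spherically symmetric fields, for which they are all radial. No number of gauge fields can therefore support a spherically symmetric de Sitter core in a complete and stable theory.

\subsection{Three or more gauge fields}

The last statement of Theorem~\ref{th:sec} fails for $N=3$. The magnetic triad used in gaugid inflation \cite{gaugid} provides an example. In suitable units, take
\begin{equation}
\LL=-U(\sigma),\qquad U(\sigma)=3\big[(1+\sigma)^{1/3}-1\big],\qquad
\sigma=\tfrac12\sum_I\big(|\vec B^I|^2-|\vec E^I|^2\big)>-1.
\label{eq:triad}
\end{equation}
Here $K=U'-U''E\otimes E>0$, and the allowed electric fields form a ball on whose boundary $|D|$ diverges. The theory is thus complete and satisfies (G).

Consider the background $\vec E^I=0$, $B^I_i=b\,\delta^I_i$, for which $\sigma=\frac32b^2$. The Hessian of $\HH$ is block diagonal, with blocks $1/U'$ and $U'+U''B\otimes B$. The part of $B$ transverse to any $\vec n$ has squared norm $2b^2$. The smallest transverse eigenvalue of the second block is therefore
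\begin{equation}
U'+2b^2U''=U'\left[1-\frac89\,\frac{\sigma}{1+\sigma}\right]>0,
\end{equation}
so the whole ray of triads is stable. Nevertheless $\rho+\sum_jp_j=2(2\sigma U'-U)$, which equals $-4/9$ at $\sigma=26$.

Stability on \emph{all} backgrounds still limits such behaviour, for every $N$. Assume in addition that $\LL(-F)=\LL(F)$, and let $X$ be at rest. Write $X=X_1+X_2+X_3$, where $X_j$ collects the components along the $j$-th axis, and set
\begin{equation}
h(s_1,s_2,s_3)=\HH(s_1X_1+s_2X_2+s_3X_3).
\end{equation}
Any combination $\beta_1X_1+\beta_2X_2$ is transverse to the third axis and has momentum $\beta_1\beta_2\Pi_3=0$ along it. By \eqref{eq:stable}, $h$ is convex in $(s_1,s_2)$ at fixed $s_3$. The same holds for the other two pairs.

A rotation by $\pi$ about an axis reverses two of the $s_j$, and $F\to-F$ reverses all three. So $h$ is even in each variable. Being convex in each, it is non-decreasing in each $|s_j|$. For $0\le s\le1$ we obtain
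\begin{align}
h(s,s,s)&\le s\,h(1,1,s)+(1-s)\,h(0,0,s)\nonumber\\
&\le s\,h(1,1,1)+(1-s)\,s\,h(0,0,1)\nonumber\\
&\le s(2-s)\,h(1,1,1).
\label{eq:dilution}
\end{align}

Consider now a spatially flat Friedmann universe with scale factor $a(t)$, sourced only by homogeneous gauge fields. The Einstein equations require $\vec\Pi=0$ and $\dot a^2=\frac{8\pi G}{3}a^2\HH$. Conservation of the electric and magnetic fluxes gives $X\propto a^{-2}$. Applying \eqref{eq:dilution} with $s=a_1^2/a_2^2$ yields the following bound.

\begin{theorem}\label{th:cosmo}
Under the hypotheses of Theorem~\ref{th:sec}, but with any number of gauge fields and with $\LL(-F)=\LL(F)$, suppose that all backgrounds are stable. Then $\HH(sX)\le s(2-s)\HH(X)$ for every $X$ at rest and $0\le s\le1$. In a flat Friedmann universe sourced by these fields, any two instants with $a_2\ge a_1$ satisfy
\begin{equation}
\dot a_2^{\,2}\le\left(2-\frac{a_1^2}{a_2^2}\right)\dot a_1^{\,2}.
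\end{equation}
\end{theorem}

The comoving Hubble rate $\dot a$ thus grows by less than a factor $\sqrt2$, whereas inflation requires growth by many orders of magnitude. The model \eqref{eq:triad} escapes this bound because it is unstable on some anisotropic backgrounds. For example, a single strong magnetic field has energy density growing like $|\vec B|^{2/3}$, which is not convex.

\section{The parity-violating model and its zero-gravity solution}
\label{sec:model}

We now apply these results to the model of \cite{Huang},
\begin{equation}
\LL=-\tfrac14\Psi-\tfrac14\zeta\,\Psi\mathcal P,\qquad
\Psi=2(B^2-E^2),\qquad\mathcal P=-4\,\vec E\cdot\vec B,\qquad\Omega\equiv1+\zeta\mathcal P.
\end{equation}
The density $\sqrt{-g}\,\mathcal P$ is independent of the metric, so $\delta(\sqrt{-g}\,\Psi\mathcal P)=\sqrt{-g}\,\mathcal P\,\delta\Psi$. This gives
\begin{equation}
T_{\mu\nu}=\Omega\,T^{(\mathrm{EM})}_{\mu\nu}+\tfrac14\zeta\,\Psi\mathcal P\,g_{\mu\nu},
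\label{eq:Tmodel}
\end{equation}
in agreement with the general single-field formula in \cite{RT}. The second term is missing in \cite{Huang}. There the variation of $\sqrt{-g}$ is kept and that of $\mathcal P$ is dropped, although the two contributions cancel each other.

The energy density and the kinetic matrix are
\begin{equation}
\rho=\tfrac12(E^2+B^2)-4\zeta E^2\,\vec E\cdot\vec B,\qquad
K_{ij}=\Omega\,\delta_{ij}-4\zeta(E_iB_j+B_iE_j).
\end{equation}
For parallel fields set $y=4\zeta\vec E\cdot\vec B=1-\Omega$. The eigenvalues of $K$ are $1-y$, $1-y$ and $1-3y$, and the sum rule reads
\begin{equation}
\rho=E^2\int_0^1s\,(1-3ys)\,ds+\tfrac12B^2=\big(\tfrac12-y\big)E^2+\tfrac12B^2.
\end{equation}
The energy density is negative precisely when $\Omega<\frac12(1-B^2/E^2)$. WEC violation therefore does not require $\Omega<0$: it can occur for any $\Omega<\frac12$. However, a ghost is already present for $\Omega<\frac23$, in accordance with Theorem~\ref{th:local}.

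At $\Omega=0$, equation \eqref{eq:Tmodel} gives $T_{\mu\nu}=-\frac14\Psi g_{\mu\nu}$. The flat zero-gravity solution of \cite{Huang} thus exists only when $|\vec E|=|\vec B|$. At that point $K$ has eigenvalues $0$, $0$ and $-2$, so the solution carries a ghost.

Huang asks whether higher operators could stabilise such a configuration. Theorem~\ref{th:dec} gives a negative answer for all completions of the form \eqref{eq:action} that satisfy (G) strictly and have $V\ge0$. In such a theory $\rho>0$ for every non-zero field, so every non-zero field gravitates.

The parity-odd operator itself is compatible with (G) if it is accompanied by even ones. With $\mathcal S=-\Psi/4$ and $0<\epsilon<1$, consider
\begin{equation}
\LL=\mathcal S+\epsilon\Big[\sqrt{\Lambda^8+(\mathcal S+\vartheta\mathcal P)^2}-\Lambda^4\Big].
\end{equation}
This function is convex in $(\mathcal S,\mathcal P)$ and increasing in $\mathcal S$. Since $\mathcal S$ is convex in $\vec E$ and $\mathcal P$ is linear in $\vec E$, it satisfies (G) at all field strengths. Its expansion contains the operator above with $\zeta=\epsilon\vartheta/\Lambda^4$.

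\section{Conclusions}
\label{sec:conclusions}

In a Lorentz-invariant first-order theory of scalars and gauge fields, the energy density above the potential is a weighted integral of the kinetic matrix. With a non-negative potential, the absence of ghosts therefore implies the dominant energy condition, for any number of fields and in any dimension. Below a cutoff, negative energy always signals a ghost on a background that is no stronger.

The strong energy condition depends on the number of fields. In complete and stable theories it holds for one or two abelian gauge fields, whether or not parity is conserved. For more fields and an even Lagrangian, any acceleration of a flat universe is too limited to produce inflation.

We have not determined whether the SEC can fail pointwise in a complete theory with $N\ge3$ that is stable on every background. Nor do we know whether the factor $\sqrt2$ is optimal. Our results do not cover Lagrangians with second derivatives, non-minimal couplings to curvature, fermions or quantum effects. A healthy source of negative energy must involve an ingredient outside \eqref{eq:action}, a negative potential, or a state that cannot be joined to the vacuum by the ghost-free paths used here.

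\appendix
\section{Existence of a rest frame}
\label{app:rest}

We work under the hypotheses of Theorem~\ref{th:sec}, with all backgrounds stable, and show that the fields with $\vec\Pi=0$ in some frame are dense in $\DD$.

\subsection{One gauge field}

Non-null fields are dense, and each has a frame in which $\vec E$ and $\vec B$ lie along a common axis. Rotations about that axis fix the field, so $\vec D$ also lies along it. Hence $\vec\Pi=0$.

\subsection{Two gauge fields}

Fix a frame and a null vector $k=e_0+\vec n$. Let $X_\perp,Y_\perp$ be the projections of $X,Y$ onto $W_n$. From \eqref{eq:stress},
\begin{equation}
T(k,k)=X_\perp\cdot Y_\perp-X_\perp\cdot JX_\perp,\qquad
Y_\perp\cdot JY_\perp=X_\perp\cdot JX_\perp.
\label{eq:app1}
\end{equation}
The second equation holds identically in $X$. Differentiating it along $W_n$ gives
\begin{equation}
\AAA_XJY_\perp=JX_\perp.
\label{eq:app2}
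\end{equation}

Suppose that $T(k,k)=0$ at some $X$. By Theorem~\ref{th:dec} this is a minimum of $T(k,k)$ as a function of $X$. Its derivative along $W_n$ therefore vanishes,
\begin{equation}
Y_\perp+\AAA_XX_\perp-2JX_\perp=0.
\label{eq:app3}
\end{equation}
Set $x=X_\perp-JY_\perp$. Equations \eqref{eq:app2} and \eqref{eq:app3} give $\AAA_Xx=Jx$, while \eqref{eq:app1} gives $x\cdot Jx=-2\,T(k,k)=0$. Thus $x$ has zero momentum and zero energy, and stability forces $x=0$. In particular,
\begin{equation}
\vec B^I_\perp=\vec n\times\vec E^I\qquad\text{for }I=1,2.
\label{eq:pnd}
\end{equation}
This says that $k$ is a principal null direction of both $F^1$ and $F^2$.

A non-zero two-form has at most two principal null directions. An arbitrarily small change of the fields makes $F^1$ non-zero and makes \eqref{eq:pnd} fail for $F^2$ in each principal null direction of $F^1$. So the fields with $T(k,k)>0$ for all null $k\neq0$ are dense.

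For such a field, $T(u,u)\to\infty$ as the unit timelike vector $u$ goes to infinity on its hyperboloid. The function $T(u,u)$ therefore attains a minimum. At the minimum $T(u,e_j)=0$ for all $j$, which is the condition $\vec\Pi=0$.

\end{document}
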